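\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\cP{\mathcal P}
\def\ee{\varepsilon}
\def\ex{\operatorname{exc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On a High Girth Version of the Ruzsa--Szemer\'edi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ruzsa--Szemer\'edi triple systems can have arbitrarily large girth. For every $g$ there is a triple system on $n$ vertices with at least $g^{-3}n^2\exp(-O(\sqrt{\log n\log\log n}))$ edges, in which no three edges span at most six vertices and no $e$ edges span at most $e+2$ vertices for $2\le e\le g$. No subset of the addition table of an abelian group can do this when $g\geq 27$ is fixed. We prove analogues in all uniformities. We also construct triple systems with $n^{15/8-o(1)}$ edges in which no $e$ edges span at most $e+3$ vertices, for all $3\le e\le g$ at once. The deletion method gives the exponent $3/2$ for this last problem; the exponent $2$, which we do not reach, would give the conjectured lower bound in the Brown--Erd\H{o}s--S\'os problem.
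\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph (an \emph{$r$-graph}, or a \emph{triple system} if $r=3$) on $n$ vertices. A \emph{$(v,e)$-configuration} in $H$ is a set of $e$ edges spanning at most $v$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES73} asked how many edges $H$ can have if such configurations are forbidden. For triple systems, two cases have received most of the attention. The first is $v=e+2$. We say that a triple system has \emph{girth greater than $g$} if it has no $(e+2,e)$-configuration with $2\le e\le g$. (Many authors measure girth by $v$ rather than by $e$.) Random triple systems, after a few deletions, give examples with $\gg_g n^2$ edges~\cite{BES73}. Much more refined random constructions give examples that are almost Steiner systems~\cite{BW19,GKLO20}, and even exact Steiner systems~\cite{KSSS24}. The second case is $v=e+3$. Here the deletion method gives only $n^{3/2}$ edges when $e=3$, and the truth is given by the following theorem~\cite{RS78}.

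\begin{nonumtheorem}[Ruzsa--Szemer\'edi]
A triple system on $n$ vertices with no $(6,3)$-configuration has $o(n^2)$ edges. There are such systems with $n^2\exp(-O(\sqrt{\log n}))$ edges.
\end{nonumtheorem}

The examples in this theorem are arithmetic: they come from Behrend's progression-free sets~\cite{Beh46}. Can a triple system with $n^{2-o(1)}$ edges be free of $(6,3)$-configurations and have large girth as well? We show that it can, with a bound close to Behrend's, and in every uniformity. For $r>k\ge 2$, say that an $r$-graph has \emph{$k$-girth greater than $g$} if it has no $((r-k)e+k,\,e)$-configuration with $2\le e\le g$. Thus girth means $2$-girth.

\begin{theorem}\label{thm:main}
Let $r\ge3$, and let $n$ be sufficiently large in terms of $r$. For every $g\ge2$ there is an $r$-graph $H$ on $n$ vertices, with girth greater than $g$ and with no $(3r-3,3)$-configuration, such that
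\[ |H|\ \ge\ g^{-r}n^2\exp\left(-C_r\sqrt{\log n\log\log n}\right). \]
Here $C_r$ depends only on $r$.
\end{theorem}

Without the girth condition, this is due to Erd\H{o}s, Frankl and R\"odl~\cite{EFR86}, who have no $\log\log n$ factor and who also prove the upper bound $o(n^2)$.

The girth condition cannot be met by the usual arithmetic examples, or by any subset of them that keeps $n^{2-o(1)}$ edges. Indeed, let $G$ be a large finite abelian group, and let $T$ be a set of at least $|G|^{2-1/226}$ solutions to $x+y+z=0$, viewed as a triple system on three copies of $G$. There are $|G||T|$ triples $(a,b,c)\in G^3$ with $(b-c,c-a,a-b)\in T$. By a theorem of Erd\H{o}s~\cite{Erd64}, they include a product of three sets of size $15$. Choose three values from each of these sets, in such a way that no nonzero difference of two $a$'s is a difference of two $b$'s. We obtain $27$ distinct edges of $T$ on at most $27$ vertices.

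We have not seen the question answered by Theorem~\ref{thm:main} stated explicitly, but it is a necessary step towards the following conjecture.

\begin{conjecture}\label{conj:bes}
For every fixed $g\ge 3$, there are triple systems on $n$ vertices with $n^{2-o(1)}$ edges and no $(e+3,e)$-configuration for any $3\le e\le g$.
\end{conjecture}

For one value of $e$ at a time, this is the lower bound in the Brown--Erd\H{o}s--S\'os conjecture as formulated by Alon and Shapira~\cite{AS06}. It was proved for $e=3$ in~\cite{RS78} and for $e=4,5,7,8$ by Ge and Shangguan~\cite{GS21}. Recently Kong, Shangguan and Wang~\cite{KSW26} proved it for $e=6$, and also excluded some further small configurations.

We do not prove Conjecture~\ref{conj:bes}. Theorem~\ref{thm:main} has the conjectured number of edges, but misses by one vertex in the configurations with $e\geq 4$. If we insist on the right number of vertices, we can raise the exponent $3/2$ given by the deletion method to $15/8$, for all $g$.

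\begin{theorem}\label{thm:158}
Let $g=g(n)=n^{o(1)}$. There are triple systems on $n$ vertices with at least $n^{15/8-o(1)}$ edges and no $(e+3,e)$-configuration for any $3\le e\le g$.
\end{theorem}

This follows from a general transference theorem. Let $F$ and $B$ be $r$-partite $r$-graphs. A \emph{homomorphism} from $F$ to $B$ is a map on vertices that sends the $i$th class to the $i$th class and sends edges to edges. It is \emph{constant} if all edges of $F$ have the same image.

\begin{theorem}\label{thm:transfer}
Let $r>k\ge2$, and let $B$ be an $r$-partite $r$-graph with classes of size $q$ and with $1\le |B|\le q^k$. Let $h\ge1$ and $g\ge2$. Then there is an $r$-partite $r$-graph $H$, with classes of size $N=q^h$ and $k$-girth greater than $g$, such that
\[ |H|\ge\frac{|B|^h}{16g^rhq^k}, \]
and such that every set of at least two edges of $H$ has a non-constant homomorphism to $B$. Moreover, let $E\ge2$. At the cost of dividing the lower bound for $|H|$ by $N^{1/(E-1)}$, we can also ensure that $H$ has no $((r-k)e+k+1,\,e)$-configuration with $E\le e\le g$.
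\end{theorem}

The statement is in the spirit of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR89}. The point here is that the exponent $\log|B|/\log q$ is preserved as $h\to\infty$. As a second application, we get a high girth version of the lower bound of Alon and Shapira~\cite{AS06}.

\begin{corollary}\label{cor:general}
Fix $r>k\ge2$, and let $g=g(n)=n^{o(1)}$. There are $r$-graphs on $n$ vertices with $n^{k-o(1)}$ edges, $k$-girth greater than $g$, and no $(3(r-k)+k+1,\,3)$-configuration.
\end{corollary}

For triple systems the range $g=n^{o(1)}$ is best possible, even if $(6,3)$-configurations are allowed. We include the routine proof.

\begin{proposition}\label{prop:upper}
If $2\le g\le n$, then a triple system on $n$ vertices with girth greater than $g$ has $O(g^{-1}n^2\log n)$ edges.
\end{proposition}

Our construction is a modification of the $h$th tensor power of $B$. In the tensor power, each vertex is a string of $h$ digits, and $r$ vertices form an edge if their digits form an edge of $B$ in every position. This inherits many properties of $B$. However, two vertices that differ only in a late digit are interchangeable in many edges, and this produces dense configurations like the one above. We therefore do not give a vertex a fixed string of digits. To test an $r$-tuple, we read its digits one position at a time, and the table from which the next digit is read is a fresh random table, selected by the digits \emph{of the whole tuple} read so far. A set of edges is governed by a single table at the first position where its members differ, and this gives the homomorphism to $B$. After that position the different groups of edges use independent tables, and this makes dense configurations almost as rare as in a random hypergraph. To prove Theorem~\ref{thm:main} we run the same process on a version of Behrend's construction with one sphere at each scale. There we delay the change of tables by a few digits, so that the exponential loss in the dimension is paid a bounded number of times rather than at every scale.

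The method has a clear limitation. Take two copies of the complete bipartite graph $K_{3,3}$, and extend each pair of corresponding edges to two triples by a common new vertex. This is a $(21,18)$-configuration, and it has a homomorphism onto two edges that share a vertex. Hence no choice of a dense $B$ in Theorem~\ref{thm:transfer} excludes it.

\subsection*{Notation} We identify a hypergraph with its set of edges. An $r$-graph is \emph{linear} if no two edges share two vertices. A \emph{triangle} consists of three edges, any two of which meet in exactly one vertex, with these three vertices distinct. In a linear $r$-graph the $(3r-3,3)$-configurations are precisely the triangles. The \emph{grid} is the triple system formed by the three rows and three columns of a $3\times3$ array of distinct vertices. Subscripts on $O$ and $\gg$ indicate the parameters on which the implied constant may depend.

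\section{Preliminaries}

\subsection{The excess of a family}

Fix $r>k\ge2$. Let $F$ be a non-empty family of $r$-sets, with repetitions allowed and counted in $|F|$. Write $v(F)$ for the size of its union, and define its \emph{excess} by
\[ \ex(F)=v(F)-(r-k)|F|-k. \]
A single $r$-set has excess $0$. An $r$-graph has $k$-girth greater than $g$ if and only if every set of between $2$ and $g$ of its edges has positive excess. We call $F$ \emph{admissible} if all its non-empty proper subfamilies have non-negative excess.

\begin{lemma}\label{lem:excess}
Let $F$ be admissible with $\ex(F)\le j$, where $j\ge0$. For any partition of $F$ into non-empty subfamilies $F_1,\dots,F_c$,
\[ v(F_1)+\dots+v(F_c)\ \ge\ v(F)+k(c-1)-j. \]
\end{lemma}

\begin{proof}
This is trivial if $c=1$. If $c\ge2$, then each $\ex(F_i)\ge0$, so the left side is at least $(r-k)|F|+kc=v(F)+k(c-1)-\ex(F)$.
\end{proof}

\subsection{Systems with three forbidden edges}

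We use the following two results, due respectively to Behrend~\cite{Beh46} and to Alon and Shapira~\cite{AS06}.

\begin{theorem}\label{thm:behrend}
For odd primes $p$ there are sets $S\subset\F_p$ of size $p^{1-o(1)}$ in which $x+z=2y$ only when $x=y=z$.
\end{theorem}

\begin{theorem}\label{thm:AS}
For fixed $r>k\ge2$, there are $r$-graphs on $q$ vertices with $q^{k-o(1)}$ edges and no $(3(r-k)+k+1,\,3)$-configuration.
\end{theorem}

\subsection{Triangles and grids}

The two lemmas below follow Kong, Shangguan and Wang~\cite{KSW26}; in particular, the device of adding a cubic function of one coordinate to the next coordinate is taken from there. The cubic identity at the end of the proof of Lemma~\ref{lem:base} also appears in~\cite{Vaj26}. We give the proofs because we need a statement about homomorphisms.

\begin{lemma}\label{lem:small}
In a linear triple system, every $(e+3,e)$-configuration with $3\le e\le8$ contains a triangle or a grid.
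\end{lemma}

\begin{proof}
Take a counterexample $F$ with $e$ minimal. Then $e\ge4$. If some vertex had degree $1$, deleting its edge would give a smaller counterexample, so all degrees are at least $2$. Let $x$ be a vertex of degree $\Delta$. Each of the $2\Delta$ neighbours of $x$ lies in an edge not containing $x$. These $2\Delta$ edges are distinct, since $F$ is linear and has no triangle. Hence $3\Delta\le e\le 8$. It follows that all degrees equal $2$, and that $e\ge6$. Now $3e=2v(F)\le2e+6$ gives $e=6$. The intersection graph of the six edges is cubic and triangle-free, so it is $K_{3,3}$, and $F$ is a grid.
\end{proof}

\begin{lemma}\label{lem:base}
For every $\ee>0$ there are $q\geq 2$ and a $3$-partite triple system $B$, with classes of size $q$ and $q^{2-\ee}\le|B|\le q^2$, such that every homomorphism to $B$ from a $3$-partite triangle or grid is constant.
\end{lemma}

\begin{proof}
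Let $s>2/\ee$ be an integer with $s\ge 2$, let $p>3$ be a large prime, and let $S$ be as in Theorem~\ref{thm:behrend}. The classes of $B$ are copies of $\F_p^s$, so $q=p^s$. For $w\in\F_p^s$ put $c(w)=(0,w_1^3,\dots,w_{s-1}^3)$. The edges of $B$ are
\[ \bigl(u,\ u+w,\ u+2w+c(w)\bigr),\qquad u\in\F_p^s,\quad w\in S^{s-1}\times\{0\}. \]
There are $p^s|S|^{s-1}$ of them, which lies between $q^{2-\ee}$ and $q^2$ for large $p$.

Two edges that share a vertex and have the same $w$ are equal. So under a non-constant homomorphism from a triangle or a grid, the image edges do not all have the same $w$. Let $t$ be the first coordinate in which these vectors $w$ are not all equal. Then $t<s$, and the $t$th coordinates of the vectors $c(w)$ are all equal.

In a triangle, the three shared vertices lie in different classes. Number the parameters $(u^i,w^i)$ of the image edges so that
\[ u^1=u^2,\qquad u^1+w^1=u^3+w^3,\qquad u^2_t+2w^2_t=u^3_t+2w^3_t. \]
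Then $w^1_t+w^3_t=2w^2_t$, which contradicts the choice of $S$ and $t$.

In a grid, the classes of the nine vertices form a Latin square. So we can index rows and columns by $\Z/3\Z$ in such a way that row $i$ meets columns $i$, $i+1$, $i+2$ in the first, second and third class respectively. Let row $i$ have parameters $(u^i,a^i)$ and column $i$ have parameters $(u^i,b^i)$. Then
\begin{equation}\label{eq:grid}
u^i+a^i=u^{i+1}+b^{i+1},\qquad u^i+2a^i+c(a^i)=u^{i+2}+2b^{i+2}+c(b^{i+2}).
\end{equation}
Put $\eta_i=(u^{i+1}_t-u^i_t)/2$, so that $\eta_0+\eta_1+\eta_2=0$. The $t$th coordinates of~\eqref{eq:grid} read $b^{i+1}_t=a^i_t-2\eta_i$ and $b^{i+2}_t=a^i_t+\eta_{i+2}$. Hence $a^{i+1}_t-a^i_t=\eta_{i+1}-\eta_i$, and for some $\gamma\in\F_p$ we have
\[ a^i_t=\gamma+\eta_i,\qquad b^{i+1}_t=\gamma-\eta_i. \]
The $\eta_i$ are not all zero, by the choice of $t$. If one of them were zero, then $S$ would contain $\gamma-\eta,\gamma,\gamma+\eta$ for some $\eta\ne0$. So none is zero. Summing both equations in~\eqref{eq:grid} over $i$ gives $\sum_ic(a^i)=\sum_ic(b^i)$, and coordinate $t+1$ of this says that
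\[ 0=\sum_i\bigl((\gamma+\eta_i)^3-(\gamma-\eta_i)^3\bigr)=6\eta_0\eta_1\eta_2. \]
This is a contradiction.
\end{proof}

\section{Random labellings}\label{sec:random}

All our constructions come from one proposition. Fix $r>k\ge2$. A \emph{scheme with parameters $(q,h,D)$} consists of the following data:
\begin{itemize}
\item a non-empty finite set $\A$, whose elements we call \emph{addresses};
\item for each $\alpha\in\A$, \emph{digits} $\alpha(i,t)\in\Sigma$ for $1\le i\le r$ and $1\le t\le h$, where $\Sigma$ is a fixed set of size $q$;
\item partitions $\cP_1=\{\A\},\cP_2,\dots,\cP_h$ of $\A$, each refining the one before, such that
\begin{equation}\label{eq:cell}
|C|\le Dq^{k(h-t)}\qquad\text{for every cell }C\in\cP_t.
\end{equation}
\end{itemize}
Taking $t=h$ shows that $D\ge1$.

\begin{proposition}\label{prop:scheme}
Suppose we are given a scheme with parameters $(q,h,D)$. Let $N=q^h$, let $g\ge2$, and let $E\ge2$ be an integer or $\infty$. Then there is an $r$-partite $r$-graph $H$ with classes of size $N$, and a map $f\mapsto\alpha_f$ from $H$ to $\A$, with the following properties.
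\begin{enumerate}
\item $|H|\ge|\A|\big/\bigl(16g^rhDN^{1/(E-1)}\bigr)$, where $N^{1/(E-1)}=1$ if $E=\infty$.
\item $H$ has $k$-girth greater than $g$, and has no $((r-k)e+k+1,\,e)$-configuration with $E\le e\le g$.
\item The addresses of distinct edges lie in distinct cells of $\cP_h$.
\item If $f,f'\in H$ have the same vertex in the $i$th class, and $\alpha_f,\alpha_{f'}$ lie in the same cell of $\cP_t$, then $\alpha_f(i,t)=\alpha_{f'}(i,t)$.
\end{enumerate}
\end{proposition}

Let $V_1,\dots,V_r$ be disjoint sets of size $N$. For each $1\le t\le h$, each cell $C\in\cP_t$ and each vertex $x$, choose a label $\ell_{t,C}(x)\in\Sigma$ uniformly at random, with all choices independent. Write $\cP_t(\alpha)$ for the cell of $\cP_t$ containing $\alpha$. Let $f=(x_1,\dots,x_r)\in V_1\times\dots\times V_r$ and $\alpha\in\A$. We call $(f,\alpha)$ a \emph{marked edge} if
\begin{equation}\label{eq:marked}
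\ell_{t,\cP_t(\alpha)}(x_i)=\alpha(i,t)\qquad\text{for all }1\le i\le r,\ 1\le t\le h.
\end{equation}
This has probability $q^{-rh}=N^{-r}$, so the expected number of marked edges is $|\A|$. We apply the terms ``excess'' and ``admissible'' to a set of marked edges through its family of underlying tuples, which may contain repetitions.

\begin{lemma}\label{lem:count}
Let $2\le e\le g$ and $j\ge0$. The expected number of admissible sets of $e$ marked edges with excess at most $j$ is at most $|\A|N^j(g^rhD)^{e-1}$.
\end{lemma}

\begin{proof}
Fix tuples $f_1,\dots,f_e$ that form an admissible family with $v$ vertices and excess at most $j$. Consider addresses $\alpha_1,\dots,\alpha_e$. For each $t$, group the indices $1,\dots,e$ according to the cell of $\cP_t$ containing their address. Let $c_t$ be the number of groups. Let $v_t$ be the sum, over the groups, of the number of vertices spanned by the tuples in the group.

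The conditions~\eqref{eq:marked} for $(f_1,\alpha_1),\dots,(f_e,\alpha_e)$ involve exactly $v_1+\dots+v_h$ different labels. They are either inconsistent, or prescribe one value for each of these labels. By Lemma~\ref{lem:excess}, the probability that they all hold is therefore at most
\begin{equation}\label{eq:prob}
q^{-(v_1+\dots+v_h)}\ \le\ N^{j-v}\,q^{-k\sum_t(c_t-1)}.
\end{equation}

For $2\le a\le e$, let $s_a\in\{1,\dots,h\}$ be the largest $t$ such that $\alpha_a$ lies in the same cell of $\cP_t$ as one of $\alpha_1,\dots,\alpha_{a-1}$. Since the partitions are nested, $c_t-1$ is the number of $a\ge 2$ with $s_a<t$. Hence
\[ \sum_{t=1}^h(c_t-1)=\sum_{a=2}^e(h-s_a). \]
Given $\alpha_1,\dots,\alpha_{a-1}$ and $s_a$, there are at most $(a-1)Dq^{k(h-s_a)}$ choices for $\alpha_a$, by~\eqref{eq:cell}. The powers of $q$ cancel those in~\eqref{eq:prob}, and there are $h$ choices for each $s_a$. So the sum of the probabilities over all $\alpha_1,\dots,\alpha_e$ is at most
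\[ N^{j-v}|\A|\,(e-1)!\,(hD)^{e-1}. \]

It remains to sum over $f_1,\dots,f_e$. The coincidences among their vertices are described by one partition of $\{1,\dots,e\}$ for each class, so there are at most $(e!)^r$ patterns. A pattern with $v$ vertices is realised by at most $N^v$ sequences of tuples. Each set of $e$ marked edges is counted $e!$ times. Thus the expectation is at most $(e!)^r|\A|N^j(hD)^{e-1}$, and $e!\le g^{e-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Keep each marked edge independently with probability
\[ \rho=\bigl(8g^rhDN^{1/(E-1)}\bigr)^{-1}. \]
The expected number kept is $\rho|\A|$. Call a set of kept marked edges \emph{bad} if it is of one of the following types:
\begin{enumerate}
\item[(a)] an admissible set of size $2\le e\le g$ and excess at most $0$;
\item[(b)] an admissible set of size $E\le e\le g$ and excess at most $1$;
\item[(c)] a pair whose addresses lie in the same cell of $\cP_h$.
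\end{enumerate}
By Lemma~\ref{lem:count}, the expected number of bad sets of type (a) is at most $\rho|\A|\sum_{e\ge2}8^{-(e-1)}=\rho|\A|/7$. The same bound holds for type (b), because $N^{1-(e-1)/(E-1)}\le1$ when $e\ge E$; there are no sets of this type if $E=\infty$.

For type (c), there are at most $|\A|D$ ordered pairs of addresses, by~\eqref{eq:cell}, and $2^r$ patterns of coincidences between two tuples. A pattern with $v$ vertices is realised by at most $N^v$ pairs of tuples. The two addresses lie in the same cell at every level, so each such pair satisfies~\eqref{eq:marked} with probability at most $q^{-hv}=N^{-v}$. The expected number of bad sets of type (c) is therefore at most $2^r|\A|D\rho^2\le\rho|\A|/8$.

Delete one marked edge from each bad set. As $\frac17+\frac17+\frac18<\frac12$, there is an outcome in which at least $\rho|\A|/2$ marked edges remain. No set of between $2$ and $g$ of them has excess at most $0$, since a minimal such set would be admissible. In particular their underlying tuples are distinct, as a repeated tuple has excess $k-r<0$. Let $H$ be the set of these tuples, and let $\alpha_f$ be the address that comes with $f$.

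Property (1) holds by construction, and $H$ has $k$-girth greater than $g$. Consequently every set of at most $g$ edges of $H$ is admissible, and the rest of (2) follows from the absence of bad sets of type (b). Property (3) follows from the absence of type (c). Property (4) follows from~\eqref{eq:marked}, as both digits equal the same label.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}, Corollary~\ref{cor:general} and Theorem~\ref{thm:158}}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Identify each class of $B$ with a set $\Sigma$ of size $q$. Let $\A=B^h$. For $\alpha=(b_1,\dots,b_h)$, let $\alpha(i,t)$ be the vertex of $b_t$ in the $i$th class. Let $\cP_t$ partition $\A$ according to $(b_1,\dots,b_{t-1})$. Its cells have size $|B|^{h-t+1}$, so~\eqref{eq:cell} holds with $D=q^k$. Let $H$ be given by Proposition~\ref{prop:scheme}, with $E=\infty$ for the first assertion of the theorem. Only the statement about homomorphisms needs to be checked.

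Let $F\subset H$ have at least two edges. Let $t$ be the largest index such that all the addresses $\alpha_f$ with $f\in F$ lie in one cell of $\cP_t$. By property (3), $t<h$. If $x$ is the vertex of some $f\in F$ in the $i$th class, put $\phi(x)=\alpha_f(i,t)$. By property (4), this does not depend on the choice of $f$. The map $\phi$ sends each $f\in F$ to the $t$th entry of $\alpha_f$, which is an edge of $B$. These entries are not all equal, by the maximality of $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
We may assume that $g\ge2$. Fix $\ee>0$, and take the $r$-graph of Theorem~\ref{thm:AS} with $q$ large. Pass to an $r$-partite subgraph containing at least a proportion $r!/r^r$ of its edges. No $k$-set lies in three edges, as they would span at most $3(r-k)+k$ vertices. So each edge meets at most $\binom rk$ others in $k$ or more vertices. Choosing edges greedily, and adding isolated vertices, we obtain an $r$-partite $r$-graph $B$ with classes of size $q$ such that:
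\begin{itemize}
\item no two edges share $k$ vertices, so that $|B|\le q^k$;
\item there is no $(3r-2k+1,3)$-configuration;
\item $|B|\ge q^{k-\ee}$.
\end{itemize}
Fix this $B$. Apply Theorem~\ref{thm:transfer} with $h$ maximal subject to $rq^h\le n$. The resulting $r$-graph $H$ has $k$-girth greater than $g$, and $|H|\gg_{r,\ee}n^{k-\ee}/(g^r\log n)$.

Suppose that distinct edges $f_1,f_2,f_3\in H$ span at most $3r-2k+1$ vertices, and let $\phi$ be a non-constant homomorphism from them to $B$. The three images cannot be distinct, so we may assume that $\phi(f_1)=\phi(f_2)\ne\phi(f_3)$. The girth condition gives $|f_1\cap f_2|\le k-1$, and hence
\[ |f_3\cap(f_1\cup f_2)|\ge3r-(k-1)-(3r-2k+1)=k. \]
Thus $\phi(f_1)$ and $\phi(f_3)$ share at least $k$ vertices, a contradiction. Since $\ee$ was arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:158}]
We may assume that $g\ge 3$. Fix $\ee>0$, and let $B$ be as in Lemma~\ref{lem:base}. Apply Theorem~\ref{thm:transfer} with $r=3$, $k=2$, $E=9$, and with $h$ maximal subject to $3q^h\le n$. We obtain a linear triple system $H$ with
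\[ |H|\gg_\ee \frac{n^{2-\ee-1/8}}{g^{3}\log n} \]
and with no $(e+3,e)$-configuration for $9\le e\le g$. A triangle or grid in $H$ would have a non-constant homomorphism to $B$, so there is none. By Lemma~\ref{lem:small}, $H$ has no $(e+3,e)$-configuration with $3\le e\le8$ either.
\end{proof}

\begin{remark}
The number $8$ enters only through Lemmas~\ref{lem:small} and~\ref{lem:base}. Suppose that for every $\ee>0$ there is a system $B$ of the size given in Lemma~\ref{lem:base}, such that each linear $3$-partite $(e+3,e)$-configuration with $3\le e\le e_0$ has a subset of at least two edges with no non-constant homomorphism to $B$. Then the same proof gives the exponent $2-1/e_0$, again for all $g=n^{o(1)}$.
\end{remark}

\section{A multi-scale version of Behrend's construction: Proof of Theorem~\ref{thm:main}}

Throughout this section $k=2$ and $r\ge3$ is fixed. Let $d\ge1$ and $h\ge7$ be integers, and let $m$ be a multiple of $2r$ with
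\begin{equation}\label{eq:m}
m\ge4r^2hd.
\end{equation}
Put $\Sigma=\{0,\dots,m-1\}^d$, $q=m^d$ and $\sigma_t=m^{h-t}$. For $X\in\{0,\dots,m^h-1\}^d$ and $t\le h$, let
\[ X^{(t)}=\lfloor X/\sigma_t\rfloor, \]
with the floor taken in each coordinate. Thus $X^{(t)}=0$ for $t\le0$. For $1\le t\le h$, the \emph{$t$th digit} of $X$ is $X^{(t)}-mX^{(t-1)}\in\Sigma$. We write $\|\cdot\|$ for the Euclidean norm.

Consider the pairs $(U,W)\in\Z^d\times\Z^d$ such that the coordinates of $U$ lie in $[0,m^h/2)$ and those of $W$ lie in $[0,m^h/2r)$. There are $(4r)^{-d}q^{2h}$ such pairs. Each determines the vectors
\[ X_i=U+(i-1)W\in\{0,\dots,m^h-1\}^d,\qquad1\le i\le r. \]
Call the pair \emph{padded} if, for all $i$ and all $2\le t\le h$, no coordinate of the $t$th digit of $X_i$ equals $0$ or $m-1$. For fixed $W$ and uniformly random $U$, the vector $X_i$ is uniform modulo $m^{h-1}$. So the proportion of pairs that are not padded is at most $2rhd/m\le1/2$.

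For $6\le t<h$, define
\[ Z_t=\sigma_{t-6}\bigl(X_2^{(t-6)}-X_1^{(t-6)}\bigr),\qquad J_t=\left\lfloor\frac{\|W-Z_t\|^2}{m^6\sigma_t^2}\right\rfloor. \]
Since $W=X_2-X_1$, we have
\begin{equation}\label{eq:local}
\|W-Z_t\|_\infty<\sigma_{t-6}=m^6\sigma_t,
\end{equation}
and so $0\le J_t<dm^6$. Let $\A$ be the set of padded pairs on which $(J_6,\dots,J_{h-1})$ takes its most common value. Then
\begin{equation}\label{eq:Asize}
|\A|\ge\tfrac12(4r)^{-d}(dm^6)^{-h}q^{2h}.
\end{equation}

For $\alpha=(U,W)\in\A$, let $\alpha(i,t)$ be the $t$th digit of $X_i$. Let $\cP_t$ partition $\A$ according to the value of
\[ \bigl(X_1^{(t-6)},\dots,X_r^{(t-6)}\bigr). \]
These partitions are nested, and $\cP_1,\dots,\cP_6$ are trivial. An address is determined by $X_1$ and $X_2$, and within a cell of $\cP_t$ each of these takes at most $q^{h-t+6}$ values. We therefore have a scheme with parameters $(q,h,q^{12})$.

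The next lemma says that a triangle whose addresses lie in one cell is trapped in one cell at the next level.

\begin{lemma}\label{lem:step}
Let $6\le t<h$, and let $\alpha_1,\alpha_2,\alpha_3\in\A$ lie in one cell of $\cP_t$. Let $a,b,c\in\{1,\dots,r\}$ be distinct. Suppose that $\alpha_1,\alpha_2$ have the same value of $X_a^{(t)}$, that $\alpha_2,\alpha_3$ have the same value of $X_b^{(t)}$, and that $\alpha_3,\alpha_1$ have the same value of $X_c^{(t)}$. Then $\alpha_1,\alpha_2,\alpha_3$ lie in one cell of $\cP_{t+1}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_t$ and $\alpha_j=(U_j,W_j)$, and write $X_{i,j}$ for the vector $X_i$ belonging to $\alpha_j$. Each of $X_{a,1}-X_{a,2}$, $X_{b,2}-X_{b,3}$ and $X_{c,3}-X_{c,1}$ has supremum norm less than $\sigma$. Adding them gives
\[ \|(a-c)W_1+(b-a)W_2+(c-b)W_3\|_\infty<3\sigma. \]
The three coefficients are nonzero integers, of absolute value less than $r$, with sum zero. After renumbering the addresses, we may therefore write
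\begin{equation}\label{eq:convex}
W_3=\theta W_1+(1-\theta)W_2+\xi,\qquad\|\xi\|_\infty\le2\sigma,
\end{equation}
where $\theta\in(0,1)$ is a fraction with denominator less than $r$. In particular $\theta(1-\theta)\ge1/2r$.

The vector $Z_t$ is the same for all three addresses. Put $Y_j=W_j-Z_t$ and $Y=\theta Y_1+(1-\theta)Y_2$, so that $Y_3=Y+\xi$. By~\eqref{eq:local},
\[ \bigl|\|Y_3\|^2-\|Y\|^2\bigr|=|\xi\cdot(Y_3+Y)|\le4dm^6\sigma^2. \]
Since $J_t$ is constant on $\A$, the numbers $\|Y_j\|^2$ differ from one another by less than $m^6\sigma^2$. Hence
\[ \theta(1-\theta)\|Y_1-Y_2\|^2=\theta\|Y_1\|^2+(1-\theta)\|Y_2\|^2-\|Y\|^2\le5dm^6\sigma^2. \]
This gives $\|W_1-W_2\|\le\sqrt{10rd}\,m^3\sigma$. By~\eqref{eq:convex}, for all $j,j'$ we then have
\[ \|W_j-W_{j'}\|_\infty\le\bigl(\sqrt{10rd}\,m^3+2\bigr)\sigma. \]

For any $j\ne j'$ there is an index $i_0$ with $\|X_{i_0,j}-X_{i_0,j'}\|_\infty<\sigma$. As $X_i=X_{i_0}+(i-i_0)W$, it follows from~\eqref{eq:m} that for every $i$,
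\[ \|X_{i,j}-X_{i,j'}\|_\infty\le r\bigl(\sqrt{10rd}+3\bigr)m^3\sigma\le m^4\sigma=\sigma_{t-4}. \]
Now $t-4\ge2$ and $\alpha_j$ is padded. So each coordinate of $X_{i,j}$, reduced modulo $\sigma_{t-5}$, lies in $[\sigma_{t-4},\,\sigma_{t-5}-\sigma_{t-4})$. Moving it by at most $\sigma_{t-4}$ does not change its quotient by $\sigma_{t-5}$. Thus $X_{i,j}^{(t-5)}=X_{i,j'}^{(t-5)}$ for all $i,j,j'$, which is the required conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log n$, and choose
\[ m=4r^2\lceil L\rceil,\qquad d=\left\lceil\sqrt{L/\log L}\right\rceil. \]
Let $h$ be maximal subject to $rq^h\le n$. Then $hd\le L/\log m\le L$, so~\eqref{eq:m} holds. Also
\[ \log q=O_r\bigl(\sqrt{L\log L}\bigr),\qquad7\le h\le\sqrt{L/\log L} \]
for large $n$. Apply Proposition~\ref{prop:scheme} to the scheme above, with $E=\infty$. We obtain an $r$-partite $r$-graph $H$ on at most $n$ vertices with girth greater than $g$. By~\eqref{eq:Asize} and the inequality $q^h>n/rq$,
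\[ |H|\ge\frac{n^2}{32r^2g^rh\,(4r)^d(dm^6)^hq^{14}}\ge g^{-r}n^2\exp\left(-C_r\sqrt{L\log L}\right). \]

Since $g\ge2$, $H$ is linear, and it remains to show that it has no triangle. Suppose that $f_1,f_2,f_3$ form one. Its three shared vertices lie in three different classes $a,b,c$, because any two of them lie in a common edge. The addresses of $f_1,f_2,f_3$ lie in the single cell of $\cP_6$.

Suppose that they lie in one cell of $\cP_t$, where $6\le t<h$. Then they lie in one cell of each of $\cP_1,\dots,\cP_t$. By property (4), if two of the edges share their vertex in the $i$th class, then the corresponding vectors $X_i$ have the same first $t$ digits. So Lemma~\ref{lem:step} applies, and the addresses lie in one cell of $\cP_{t+1}$. By induction they lie in one cell of $\cP_h$, contradicting property (3).
\end{proof}

\begin{remark}
The extra factor $\sqrt{\log\log n}$, compared with Behrend's bound, comes from the padding. It forces $m$ to be a power of $\log n$, and we lose a bounded power of $q=m^d$ in Proposition~\ref{prop:scheme}. It would be interesting to decide whether this factor is needed.
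\end{remark}

\section{The range of the girth: Proof of Proposition~\ref{prop:upper}}

Put $R=\lfloor\log_2n\rfloor+2$ and $K=4R+2$.

\begin{lemma}\label{lem:theta}
Every graph with at most $n$ vertices and at least $2n$ edges has a subgraph with at most $K$ edges and with more edges than vertices.
\end{lemma}

\begin{proof}
Pass to a subgraph of minimum degree at least $3$, and take a breadth-first search tree in it. Consider the edges outside the tree that have an endpoint at depth less than $R$. Suppose there is at most one such edge. Then one of the at least three branches at the root contains neither of its endpoints. In that branch every vertex of depth less than $R$ has at least two children, so there are at least $2^{R-1}>n$ vertices of depth $R$. This is impossible, so there are two such edges. Together with the tree paths from their endpoints to the root, they form the required subgraph.
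\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $H$ have girth greater than $g$. It is linear, so $|H|\le n^2$, and we may assume that $t=\lfloor g/K\rfloor\ge1$. Take a $3$-partite subsystem $H'$ with $|H'|\ge\frac29|H|$. There is a set of at most $t$ vertices in its third class that meets at least $t|H'|/n$ edges of $H'$. Remove the third vertex from each of these edges. By linearity, the result is a simple graph $\Gamma$ with at least $t|H'|/n$ edges.

Suppose that $\Gamma$ has at least $3n$ edges. Since $tK\le g\le n$, we can apply Lemma~\ref{lem:theta} $t$ times to find $t$ edge-disjoint subgraphs, each with at most $K$ edges and with more edges than vertices. Their union has $e$ edges, where $2\le e\le g$, and at most $e-t$ vertices. The corresponding $e$ triples span at most $e$ vertices, contrary to the girth condition. Hence $|H'|<3n^2/t$, and $|H|=O(g^{-1}n^2\log n)$.
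\end{proof}

\end{document}
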